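\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\po}{\preceq_{(\alpha,\beta)}}

\title{\bf Rigidity of bivariate $P$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bivariate $P$-polynomial association schemes of type $(\alpha,\beta)$ are characterized by the vanishing of certain intersection numbers. For $\alpha<1$, these conditions are shown to determine much more. Suppose that they hold on the whole domain, and that this domain contains all the labels of degree two. If $\alpha,\beta<2/3$, the primitive schemes are exactly the generalized Hamming schemes of primitive strongly regular graphs. The same schemes are obtained when only one of $\alpha,\beta$ is below $2/3$, provided that two specified intersection numbers are non-zero. A finite criterion covers all $\alpha,\beta<1$, and the conclusion fails for $\alpha=1$. No $Q$-polynomial assumption is made.
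\end{abstract}

\section{Introduction}

This paper studies the extent to which the bivariate $P$-polynomial property determines an association scheme. In a large range of types, we compute the intersection numbers and identify the scheme.

We first recall the setting. A symmetric association scheme on a finite set $X$ is a family $\cZ=\{A_a\}$ of non-zero symmetric $01$-matrices which contains the identity, sums to the all-ones matrix and satisfies
\begin{equation}
A_aA_{a'}=A_{a'}A_a=\sum_{a''}p_{a,a'}^{a''}A_{a''}.
\end{equation}
It is primitive if the graph of every $A_a$ other than the identity is connected. The $P$-polynomial schemes correspond to the distance-regular graphs \cite{BCN}. Their intersection numbers are not known in general. Leonard's theorem \cite{Leo} provides them when the scheme is also $Q$-polynomial.

Bernard, Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{BCPVZ} introduced the bivariate $P$-polynomial schemes of type $(\alpha,\beta)$. They proved that this property is equivalent to a pattern of zero and non-zero intersection numbers. Bannai, Kurihara, Zhao and Zhu \cite{BKZZ} extended the equivalence to any number of variables and any monomial order, with conditions imposed also on the boundary of the domain. A graph interpretation and a version for partial orders are given in \cite{BCVZZ}, and a characterization by the first eigenmatrix in \cite{HK}. These results leave the values of the intersection numbers free. Explicit families have been obtained under bispectrality assumptions, for instance in \cite{CZ}.

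Our goal is to show that, unlike in one variable, the $P$-polynomial property can suffice for a classification. The schemes that emerge are Delsarte's extensions \cite{Del}, also called symmetrizations or generalized Hamming schemes \cite{God}, with factors that need not be isomorphic. Section \ref{sec:main} states the results. In Section \ref{sec:graph}, we attach an edge-coloured graph to the scheme and show that its maximal cliques carry strongly regular graphs. Section \ref{sec:num} determines the intersection numbers, and Section \ref{sec:class} identifies the scheme. Section \ref{sec:out} lists what remains open. The language of lines and gates comes from near polygons \cite{SY}. The covering argument of Section \ref{sec:cover} is a coloured form of a known one for graphs with $c_2=2$ and $c_3=3$, see \cite[Section 4.3]{BCN} and \cite{Nom}.

\section{Definitions and main results}\label{sec:main}

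\subsection{Metric conditions and generalized Hamming schemes}

Let $\cZ=\{A_{ij}\mid (i,j)\in\cD\}$ be a symmetric association scheme, where $\cD\subset\NN^2$ and $A_{00}$ is the identity. Put $e_0=(1,0)$ and $e_1=(0,1)$. The \emph{level} of $a=(i,j)$ is $|a|=i+j$, and $\cT_N$ is the set of labels of level at most $N$. Following \cite{BCPVZ}, write
\[
(i',j')\po(i,j)\iff i'+\alpha j'\le i+\alpha j\quad\text{and}\quad \beta i'+j'\le \beta i+j .
\]
For $a\in\cD$ and $e\in\{e_0,e_1\}$, consider the conditions
\begin{equation}\label{eq:metric}
p_{e,a}^{a'}\neq0\ \Rightarrow\ a'\po a+e,\qquad\qquad a+e\in\cD\ \Rightarrow\ p_{e,a}^{a+e}\neq0 .
\end{equation}
We use two known equivalences, which the reader may take as definitions.
\begin{itemize}
\item $\cZ$ is bivariate $P$-polynomial \emph{of type $(\alpha,\beta)$} if and only if $\cD$ is a downset for $\po$ and \eqref{eq:metric} holds whenever $a,a+e\in\cD$ \cite[Proposition 2.6]{BCPVZ}.
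\item $\cZ$ is \emph{$\po$-compatible} bivariate $P$-polynomial if and only if $\cD$ is a downset for the componentwise order and \eqref{eq:metric} holds for all $a\in\cD$ (\cite{BCVZZ}, see also \cite[Section 4]{BCVZZ2}).
\end{itemize}
The second notion includes the boundary of $\cD$, as in \cite{BKZZ}. We abbreviate
\begin{equation}\label{eq:par}
\begin{aligned}
\lambda&=p_{10,10}^{10},&\mu&=p_{10,10}^{01},&b&=p_{10,01}^{10},&k&=1+\lambda+b,\\
\bar\lambda&=p_{01,01}^{01},&\bar\mu&=p_{01,01}^{10},&\bar b&=p_{10,01}^{01},&\bar k&=1+\bar\lambda+\bar b.
\end{aligned}
\end{equation}
Since the scheme is symmetric, $b\ne0$ if and only if $\mu\neq0$, and $\bar b\neq0$ if and only if $\bar\mu\ne0$.

Let $G_1,\dots,G_m$ be strongly regular graphs with the same parameters. The \emph{generalized Hamming scheme} $H(G_1,\dots,G_m)$ is defined on the product of their vertex sets. Two words are in the class $(i,j)\in\cT_m$ if they are adjacent in $i$ coordinates, and distinct and non-adjacent in $j$ coordinates. Its intersection numbers depend only on the parameters of the factors. They are therefore those of the symmetrization of $G_1$, computed in \cite[Section 3.2]{BCPVZ}:
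\begin{equation}\label{eq:rec}
\begin{aligned}
A_{10}A_{ij}={}&k(m-i-j+1)A_{i-1,j}+(i\lambda+j\bar b)A_{ij}+(i+1)A_{i+1,j}\\
&+\mu(j+1)A_{i-1,j+1}+b(i+1)A_{i+1,j-1},\\
A_{01}A_{ij}={}&\bar k(m-i-j+1)A_{i,j-1}+(ib+j\bar\lambda)A_{ij}+(j+1)A_{i,j+1}\\
&+\bar b(j+1)A_{i-1,j+1}+\bar\mu(i+1)A_{i+1,j-1}.
\end{aligned}
\end{equation}
In particular, this scheme is $\preceq_{(1/2,1/2)}$-compatible.

\subsection{Statements}

We say that $\cZ$ is \emph{of Hamming type} if there are primitive strongly regular graphs $G_1,\dots,G_m$ with the same parameters such that $\cD=\cT_m$ and $\cZ$ is isomorphic to $H(G_1,\dots,G_m)$, the labels being preserved.

\begin{thm}\label{thm:A}
Let $0\le\alpha,\beta<1$, and let $\cZ$ be a symmetric $\po$-compatible bivariate $P$-polynomial association scheme on a domain $\cD\supseteq\cT_2$.
\begin{itemize}
\item[(i)] If $\max(\alpha,\beta)<2/3$, then $\cZ$ is of Hamming type if and only if it is primitive.
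\item[(ii)] If $\min(\alpha,\beta)<2/3$, then $\cZ$ is of Hamming type if and only if $\mu\bar\mu\neq0$.
\item[(iii)] In general, put $\rho=\lfloor\beta/(1-\beta)\rfloor$. Then $\cZ$ is of Hamming type if and only if $\mu\bar\mu\neq0$ and, for all $(t,0)\in\cD$ with $2\le t\le2\rho$,
\begin{equation}\label{eq:crit}
p_{10,(t+1,0)}^{(t,0)}+k\,p_{10,(t-1,0)}^{(t,0)}=p_{10,10}^{00}.
\end{equation}
The first term is read as zero if $(t+1,0)\notin\cD$.
\end{itemize}
\end{thm}

Under the original definition of \cite{BCPVZ}, which says nothing about the boundary, the conclusion holds inside the domain.

\begin{thm}\label{thm:B}
Let $\cZ$ be bivariate $P$-polynomial of type $(\alpha,\beta)$ on $\cD\supseteq\cT_N$, with $N\ge3$. Suppose that $\alpha,\beta<1$, $\min(\alpha,\beta)<2/3$ and $\mu\bar\mu\ne0$. Then \eqref{eq:par} are the parameters of a primitive strongly regular graph and of its complement, and there is an integer $m\ge N$ such that \eqref{eq:rec} holds for $i+j\le N-2$.

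If $N\ge4$, there is moreover a map from some $H(G_1,\dots,G_m)$ onto $X$ which is a covering for both graphs $A_{10}$ and $A_{01}$.
\end{thm}

The intersection numbers determine the eigenvalues and the Krein parameters. The results of \cite{MT} and \cite[Sections 3.2 and 4.3]{BCPVZ} on the symmetrization thus give the following.

\begin{coro}
Let $\cZ$ be as in Theorem \ref{thm:A}. Suppose that $\cZ$ is primitive and $\max(\alpha,\beta)<2/3$, or that $\mu\bar\mu\neq0$ and $\min(\alpha,\beta)<2/3$. Then $\cZ$ is also bivariate $Q$-polynomial of type $(1/2,1/2)$, and its eigenvalues are given by bivariate Krawtchouk polynomials.
\end{coro}

\section{The coloured graph of the scheme}\label{sec:graph}

From now on, $\alpha,\beta<1$, $\cT_2\subseteq\cD$, and \eqref{eq:metric} holds for $|a|\le n$. Here $n=\infty$ for Theorem \ref{thm:A} and $n=N-1$ for Theorem \ref{thm:B}. These assumptions are invariant under exchanging the two indices together with $\alpha$ and $\beta$.

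\subsection{Geodesics}

Let $\Gamma$ be the graph of $A_{10}+A_{01}$, with distance $d$. It is connected, since $A_{10}$ and $A_{01}$ generate the Bose--Mesner algebra. An edge $uw$ has \emph{colour} $\chi(uw)=0$ if it belongs to $A_{10}$, and $\chi(uw)=1$ otherwise. We speak of $0$-edges, $1$-neighbours and so on, and $\Gamma_\epsilon(u)$ is the set of $\epsilon$-neighbours of $u$. A neighbour $u'$ of $u$ is \emph{toward} $w$ if $d(u',w)=d(u,w)-1$.

\begin{lem}\label{lem:geo}
\begin{itemize}
\item[(i)] If $d(u,w)\le n+1$, the class $(i,j)$ of $(u,w)$ has level $d(u,w)$. Every geodesic from $u$ to $w$ has exactly $j$ edges of colour $1$, and every order of the colours occurs. We write $\phi(u,w)=j$.
\item[(ii)] If $ww'$ is a $0$-edge and $d(u,w)=d(u,w')\le n$, then $|\phi(u,w)-\phi(u,w')|\le\rho$, where $\rho=\lfloor\beta/(1-\beta)\rfloor$.
\end{itemize}
\end{lem}
\begin{proof}
The identity
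\[
(1-\alpha\beta)(i+j)=(1-\beta)(i+\alpha j)+(1-\alpha)(\beta i+j)
\]
shows that $a'\po a$ implies $|a'|<|a|$ or $a'=a$. Fix $u$. By \eqref{eq:metric}, a step of colour $\epsilon$ from a class $a$ with $|a|\le n$ leads to the class $a+e_\epsilon$ or to a level at most $|a|$. Hence a walk of length $\ell\le n+1$ from $u$ ends at a level at most $\ell$, with equality only if the final class counts its colours. Conversely, the second condition in \eqref{eq:metric} joins any pair in a class $(i,j)$ of level at most $n+1$ by a walk with $i$ edges of colour $0$ and $j$ of colour $1$, in any order. This proves (i). For (ii), the relation $(i-s,j+s)\po(i+1,j)$ gives $s\le\beta(s+1)$.
\end{proof}

For $(u,w)$ in a class $a$ with $|a|\le n$, let $B_\epsilon(a)$ and $C_\epsilon(a)$ be the numbers of $\epsilon$-neighbours of $w$ at distance $|a|+1$ and $|a|-1$ from $u$. These are intersection numbers, so they can be counted at either end of the pair. Since $A_{10}$ and $A_{01}$ commute,
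\begin{equation}\label{eq:B}
B_0(a)\,B_1(a+e_0)=B_1(a)\,B_0(a+e_1)\qquad(|a|<n;\ a+e_0,\,a+e_1\in\cD).
\end{equation}

\subsection{Lines}

\emph{From here to the end of Section \ref{sec:cover}, we assume that $\mu\bar\mu\neq0$.} Then $b$ and $\bar b$ are non-zero, and $\rho\geq1$.

\begin{prop}\label{prop:lines}
Each edge of $\Gamma$ lies in a unique maximal clique, called a \emph{line}. Each line has $v=1+k+\bar k$ points, and each vertex lies on the same number $m\ge2$ of lines. The $0$-edges of a line form a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$. Moreover $C_0(1,1)=C_1(1,1)=1$.
\end{prop}
\begin{proof}
For an edge $zz'$ and a common neighbour $s$ of $z$ and $z'$, call $\chi(sz)-\chi(sz')$ the \emph{slope} of $s$. By Lemma \ref{lem:geo},
\begin{equation}\label{eq:slope}
\text{two distinct non-adjacent common neighbours have opposite slopes.}
\end{equation}

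Let $(u,u')$ be in the class $(2,0)$, and let $M$ be their set of common neighbours. We claim that $M$ contains no edge. For an edge of $M$, both $u$ and $u'$ have slope $0$, so every vertex of non-zero slope lies in $M$. Such vertices exist because $b,\bar b>0$. Hence, if $M$ contains an edge, it contains a $1$-edge $zz'$ and a vertex $s$ with $\chi(sz)=0$ and $\chi(sz')=1$. It also contains the $b$ vertices $s'$ with $\chi(s's)=0$ and $\chi(s'z)=1$, and $z'$ is not one of them. Thus $z$ has more than $b$ $1$-neighbours in $M$. They are all $0$-neighbours of $u$, which contradicts $\chi(uz)=0$ and the definition of $b$. The claim holds for the class $(0,2)$ by symmetry.

Now fix $z$. By the claim, two vertices of the same $\Gamma_\epsilon(z)$ are adjacent as soon as they have a common neighbour adjacent to $z$. So $\Gamma_0(z)$ and $\Gamma_1(z)$ are disjoint unions of cliques, of sizes $k$ and $\bar k$. Also, the $b+\bar\mu$ neighbours in $\Gamma_1(z)$ of a vertex $u\in\Gamma_0(z)$ lie in one of these cliques. For the edge $zu$, they include vertices of slope $1$ and vertices of slope $0$. By \eqref{eq:slope}, every neighbour of $u$ in $\Gamma_0(z)$ is adjacent to one of them. The same holds with the colours exchanged. Therefore each component of the neighbourhood of $z$ consists of one clique of $\Gamma_0(z)$ and one clique of $\Gamma_1(z)$. There are $m=p_{10,10}^{00}/k$ components, and $m\geq2$ because $(2,0)\in\cD$.

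Take $u\in\Gamma_0(z)$ and $w\in\Gamma_1(z)$ in different components. Suppose that $z'\neq z$ satisfies $\chi(uz')=0$ and $\chi(z'w)=1$. Then $z'$ is not adjacent to $z$, and the paths $zuz'$ and $zwz'$ contradict Lemma \ref{lem:geo}. So $p_{10,01}^{11}=1$, and every pair in the class $(1,1)$ has exactly two common neighbours. Non-adjacent vertices $u\in\Gamma_0(z)$ and $w\in\Gamma_1(z)$ in the same component would have at least $1+b+\bar\mu\ge3$ common neighbours. Hence the components are cliques.

All the common neighbours of an edge now lie on its line. This gives strong regularity, and primitivity follows from $\mu\bar\mu\ne0$.
\end{proof}

With $\kappa=\bar k/k$, the usual relations read
\begin{equation}\label{eq:srg}
k=\mu+\bar b,\qquad b=\kappa\mu,\qquad \bar\mu=\kappa\bar b .
\end{equation}
The graphs formed by the $0$-edges and by the $1$-edges of a line $L$ are both connected. For $w\in L$, we put $L_\epsilon(w)=L\cap\Gamma_\epsilon(w)$. The next lemma is a standard property of primitive strongly regular graphs.

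\begin{lem}\label{lem:module}
Let $K\subseteq L$ with $|K|\ge2$. If each point of $L\setminus K$ is joined to $K$ by edges of a single colour, then $K=L$.
\end{lem}
\begin{proof}
Suppose that $K\ne L$, and let $K_\epsilon$ be the set of points joined to $K$ in colour $\epsilon$. Both sets are non-empty by connectivity. By symmetry, we may assume that $K$ contains a $1$-edge $ww'$. Then $|K_0|\le\mu$. For $s\in K_1$, the $\mu$ common $0$-neighbours of $s$ and $w$ lie in $K_0$, so they exhaust $K_0$. Thus no $1$-edge leaves $K_0$, a contradiction.
\end{proof}

\subsection{Gates}

Let $L$ be a line at distance $t\le n$ from a vertex $u$. Seen from $u$, a point of $L$ is \emph{near} if its distance is $t$, and \emph{far} if it is $t+1$. For $w$ near and $f$ far,
\begin{equation}\label{eq:nearfar}
\phi(u,f)=\phi(u,w)+\chi(wf).
\end{equation}
We call $L$ \emph{gated} if it has only one near point, the \emph{gate}, and \emph{irregular} otherwise.

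\begin{lem}\label{lem:far}
An irregular line has at most one far point.
\end{lem}
\begin{proof}
By \eqref{eq:nearfar}, if $\phi(u,\cdot)$ is not constant on the near points, then it is constant on the far points. If there were two far points, Lemma \ref{lem:module} would thus be contradicted by the set of near points or by the set of far points.
\end{proof}

\section{Determination of the intersection numbers}\label{sec:num}

We argue by induction on the following property.
\begin{quote}
$(P_t)$\quad Every line at distance at most $t$ from a vertex is gated, and $C_0(i,j)=i$, $C_1(i,j)=j$ for all $(i,j)\in\cD$ with $i+j\le t$.
\end{quote}
Proposition \ref{prop:lines} gives $(P_1)$. Under $(P_t)$, a vertex at distance $s\le t$ from $u$ is the gate of $m-s$ lines, so that
\begin{equation}\label{eq:Bstd}
B_0(a)=k(m-|a|),\qquad B_1(a)=\bar k(m-|a|)\qquad(|a|\le t).
\end{equation}

In this section, $2\le t\le n$ and $(P_{t-1})$ holds. We assume that the distance $t$ occurs, since otherwise $(P_t)$ is automatic. By \eqref{eq:Bstd}, $m\ge t$ and $\cT_t\subseteq\cD$.

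Let $d(u,w)=t$. There are three kinds of lines through $w$: the \emph{descending} lines, which are gated at distance $t-1$; the \emph{ascending} lines, which have gate $w$; and the irregular lines. We also note, from \eqref{eq:nearfar}, that if a line contains two points at distance $t$ whose values of $\phi(u,\cdot)$ differ by at least $2$, then it is irregular and has no far point.

\subsection{Pairs of lines}

We say that two lines $L'$ and $L$ \emph{face each other at $(u_1,w_1)$} if $d(u_1,w_1)=t-1$, $w_1$ is the gate of $L$ seen from $u_1$, and $u_1$ is the gate of $L'$ seen from $w_1$. All distances between $L'$ and $L$ are then at least $t-1$. By $(P_{t-1})$, the pairs at distance $t-1$ form a matching. We write it as $w\mapsto w^*$, from a subset $W\subseteq L$ into $L'$.

\begin{lem}\label{lem:face}
The matching preserves colours, and $\phi(w^*,w)$ takes a constant value $\phi_0$ on $W$. For $w\in W$ and $w'\in L\setminus\{w\}$,
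\begin{equation}\label{eq:face}
d(w^*,w')=t,\qquad \phi(w^*,w')=\phi_0+\chi(ww').
\end{equation}
If $w'\notin W$ and $L'$ has two points at distance $t$ from $w'$, in particular if $w'\notin W$ and $|W|\geq2$, then $L'$ is irregular seen from $w'$.
\end{lem}
\begin{proof}
For distinct $w,w'\in W$, computing $\phi(w^*,w')$ through each of the two gates gives
\[
\phi(w^*,w)+\chi(ww')=\phi(w'^*,w')+\chi(w^*w'^*).
\]
The same equation holds with $w$ and $w'$ exchanged, and the first assertion follows. The others are immediate from the definitions and \eqref{eq:nearfar}.
\end{proof}

Such pairs arise in two ways. We denote by $uu'$ also the line containing the edge $uu'$.
\begin{itemize}
\item[(F1)] Let $L$ be irregular at distance $t$ from $u$, let $w\in L$ be near, and let $u'$ be a neighbour of $u$ toward $w$. Then $uu'$ and $L$ face each other at $(u',w)$. The vertex $u$ is unmatched, so $W\ne L$.
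\item[(F2)] Let $L$ be at distance $t-1$ from $u$, with gate $w$, and let $f\in L\setminus\{w\}$. Let $u'$ be a neighbour of $u$ toward $f$ but not toward $w$. Seen from $u'$, the line $L$ is at distance $t-1$ with gate $f$. So $uu'$ and $L$ face each other at $(u,w)$, with $f^*=u'$ and $\chi(uu')=\chi(wf)$.
\end{itemize}

\subsection{Reduction to the class $(t,0)$}

Consider the following property.
\begin{quote}
$(Z_t)$\quad If $(u,w)$ is in the class $(t,0)$, no line through $w$ is irregular seen from $u$.
\end{quote}
By \eqref{eq:nearfar}, the far point $f$ of an irregular line satisfies $\phi(u,f)\ge1$. Hence $B_0(t,0)$ is $k$ times the number of ascending lines through $w$. It follows that $(Z_t)$ is equivalent to $B_0(t,0)+kC_0(t,0)=mk$, which is \eqref{eq:crit}.

\begin{prop}\label{prop:red}
$(Z_t)$ implies $(P_t)$.
\end{prop}
\begin{proof}
\emph{The class $(t,0)$.} If two lines face each other with $\phi_0=0$ and $|W|\ge2$, then $W=L$. Indeed, otherwise some $w'\notin W$ has a $0$-neighbour in $W$, and Lemma \ref{lem:face} contradicts $(Z_t)$.

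Take $(u,w)$ in the class $(t-1,0)$, a line $L$ with gate $w$, and points $f_\epsilon\in L_\epsilon(w)$. Let $\nu$ be the number of lines that face $L$ at $(u,w)$ with $W=L$. By (F2), the neighbours of $u$ toward $f_\epsilon$ are the $t-1$ $0$-neighbours toward $w$, together with one $\epsilon$-neighbour on each of these $\nu$ lines. Thus
\[
C_0(t,0)=t-1+\nu,\qquad C_0(t-1,1)=t-1,\qquad C_1(t-1,1)=\nu.
\]
Counting the first two steps of the geodesics from $u$ to $f_1$, in both orders of the colours, gives $C_0(t-1,1)C_1(t-2,1)=C_1(t-1,1)C_0(t-1,0)$. So $\nu=1$, $C_0(t,0)=t$ and $B_1(t,0)=\bar k(m-t)$.

\emph{The classes $(i,j)$ with $i,j\geq1$ and $i+j=t$.} We use induction on $j$, and assume that $B_1(i+1,j-1)=\bar k(m-t)$. By \eqref{eq:B} and \eqref{eq:Bstd}, $B_0(i,j)=k(m-t)$. A neighbour of $u$ toward a vertex on a geodesic from $u$ to $w$ is toward $w$. Hence $C_0(i,j)\ge C_0(i,j-1)=i$ and $C_1(i,j)\ge C_1(i-1,j)=j$, and at most $m-t$ lines through $w$ are not descending. An ascending line contributes $k$ to $B_0(i,j)$, and an irregular line at most $1<k$. So there are $m-t$ ascending lines, $t$ descending lines and no irregular line. In particular $C_0(i,j)=i$, $C_1(i,j)=j$ and $B_1(i,j)=\bar k(m-t)$.

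\emph{The class $(0,t)$.} The same argument applies once we know that $C_1(0,t)\ge t$. Let $(u,f)$ be in this class, and let $L$ be a descending line through $f$, with gate $w$. Choose $f'\in L_0(w)\cap L_0(f)$ and a $0$-neighbour $u'$ of $u$ toward $f'$. Then (F2) applies, with $\phi_0=t-1$. By \eqref{eq:face}, the pair $(f,u')$ is in the class $(1,t-1)$, so the line $uu'$ is not irregular seen from $f$. Hence $f\in W$. The vertex $f^*$ is toward $f$ but not toward $w$, and therefore $C_1(0,t)\ge(t-1)+1$.
\end{proof}

\subsection{The case $t>2\rho$}

For $0\le s<s'\le t$, let $R_\epsilon(s,s')$ be the statement that some irregular line at distance $t$ from some vertex $u$ contains an $\epsilon$-edge between two near points at which $\phi(u,\cdot)$ equals $s$ and $s'$.

\begin{lem}\label{lem:rot}
\begin{itemize}
\item[(i)] If $s'<t$, then $R_1(s,s')$ implies $R_0(s,s'+1)$.
\item[(ii)] If $s\ge1$, then $R_0(s,s')$ implies $R_1(s-1,s')$.
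\item[(iii)] If $s+s'<t$, then $R_1(s,s')$ implies $R_0(0,s+s'+1)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $ww'$ be the given edge, and let $u'$ be a neighbour of $u$ toward $w$. By (F1) and \eqref{eq:face}, $d(u',w')=t$ and
\[
\phi(u',w')=\phi(u,w)-\chi(uu')+\chi(ww').
\]
For (i), take $\phi(u,w)=s'$ and $\chi(uu')=0$. For (ii), take $\phi(u,w)=s$ and $\chi(uu')=1$. In both cases, the edge $uu'$ seen from $w'$ has the required values. These differ by at least $2$, so its line is irregular. Applying (i) and (ii) alternately gives (iii).
\end{proof}

\begin{lem}\label{lem:start}
If $(Z_t)$ fails, then $R_1(0,s)$ holds for some $s\geq1$. If an irregular line at distance $t$ has both a far point and a near point with $\phi=0$, then $R_1(0,1)$ holds.
\end{lem}
\begin{proof}
Let $L$ be irregular at distance $t$ from $u$, with a near point where $\phi(u,\cdot)=0$. If $L$ has a far point $f$, then \eqref{eq:nearfar} shows that $\phi(u,\cdot)$ equals $0$ on $L_1(f)$ and $1$ on $L_0(f)$. These two sets are joined by a $1$-edge because $\bar\mu>0$. If $L$ has no far point and $\phi(u,\cdot)$ is not constant, we use the connectivity of the graph of $1$-edges.

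Suppose finally that $L$ has no far point and that $\phi(u,\cdot)=0$ on $L$. Apply (F1), and choose a $1$-edge $ww'$ with $w\in W$ and $w'\notin W$. Seen from $w'$, the line $uu'$ is irregular, with $\phi=0$ at $u$ and $\phi=1$ at $w^*$. It falls under one of the previous cases.
\end{proof}

\begin{prop}\label{prop:large}
If $t>2\rho$, then $(Z_t)$ holds.
\end{prop}
\begin{proof}
First, $R_1(0,s)$ implies $s\le2\rho$. This is clear for $s=1$. For $s\ge2$, the line has no far point, and we apply Lemma \ref{lem:geo}(ii) through a common $0$-neighbour of the two ends.

Suppose that $(Z_t)$ fails. By Lemmas \ref{lem:start} and \ref{lem:rot}(i), $R_0(0,s)$ holds for some $s\ge2$. Take $s$ maximal, so that $s\le\rho$. The corresponding line has no far point. Let $s'$ be the value of $\phi$ at a common $1$-neighbour of the two ends of the edge. If $s'<s$, then $R_1(s',s)$ holds with $s+s'<t$, whence $R_0(0,s+s'+1)$. If $s'\ge s$, then $R_1(0,s')$ holds with $s'\le2\rho<t$, whence $R_0(0,s'+1)$. Both conclusions contradict the maximality of $s$.
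\end{proof}

\subsection{The case $t=2$ and $\rho=1$}

In this subsection, $t=2$ and $\rho=1$. Given $u$, let $Y_j$ be the set of vertices $w$ with $d(u,w)=2$ and $\phi(u,w)=j$. No $0$-edge joins $Y_0$ and $Y_2$. By Lemma \ref{lem:rot}(i), $R_1(0,1)$ is false.

Let $L$ be an irregular line which meets $Y_0$. It has no far point, by Lemma \ref{lem:start}. Its points in $Y_1$ are joined to $L\cap Y_0$ in colour $0$, and its points in $Y_2$ in colour $1$. By Lemma \ref{lem:module}, one of the following holds:
\begin{itemize}
\item[(I)] $L\subseteq Y_0$;
\item[(II)] $L\cap Y_0=\{w\}$, $L_0(w)\subseteq Y_1$ and $L_1(w)\subseteq Y_2$. We call $w$ the \emph{centre} of $L$.
\end{itemize}

\begin{lem}\label{lem:clique}
If two lines face each other with $\phi_0=0$ and $W\ne L$, then $W$ contains no $1$-edge.
\end{lem}
\begin{proof}
A point of $L\setminus W$ is joined in the same colour to both ends of any $1$-edge of $W$, since otherwise Lemma \ref{lem:face} gives $R_1(0,1)$. A connected component with at least two points of the graph of $1$-edges on $W$ would therefore contradict Lemma \ref{lem:module}.
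\end{proof}

\begin{lem}\label{lem:I}
Case (I) does not occur.
\end{lem}
\begin{proof}
Let $L\subseteq Y_0$ and $w\in L$. Apply (F1), and put $L'=uu'$. Choose
\[
w_1\in L_1(w),\qquad w_0\in L_0(w)\cap L_0(w_1),\qquad u''\in L'_0(u')\cap L'_1(u).
\]
By Lemma \ref{lem:clique}, $w_1\notin W$. Seen from $w_1$, the line $L'$ has $\phi=0$ at $u$ and $\phi=1$ at $u'$. It is thus of kind (II) with centre $u$, and $\phi(u'',w_1)=2$.

Since $\phi(u'',w)=0$, the line $L$ seen from $u''$ is of kind (II) with centre $w$. Hence $\phi(u'',w_0)=1$. Seen from $w_0$, the points $u,u',u''$ are at distance $2$ and have the values $0,0,1$. So $L'$ is of neither kind, which forces $w_0\in W$. Now \eqref{eq:face} gives $\phi(w_0^*,w_1)=0$ with $w_0^*\ne u$. This contradicts the fact that $u$ is the centre of $L'$ seen from $w_1$.
\end{proof}

\begin{lem}\label{lem:mu}
If an irregular line $L$ at distance $2$ from $u$ has a far point $f$, then $\phi(u,f)=2$ and $\mu=1$.
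\end{lem}
\begin{proof}
The line misses $Y_0$. By \eqref{eq:nearfar}, $\phi(u,f)=2$, $L_1(f)\subseteq Y_1$ and $L_0(f)\subseteq Y_2$. Take $w\in L_1(f)$, and apply (F1) with $\chi(uu')=1$. Then $\phi_0=0$, and all the edges of $W$ have colour $0$. Each $w_1\in W$ is at distance $2$ from $u$, with $\phi(u,w_1)=\chi(uw_1^*)\le1$. Hence $W\subseteq L_1(f)$ and $\chi(uw_1^*)=1$.

Let $w'\in L\setminus W$ be a $0$-neighbour of $w_1\in W$. Then $w'\neq f$. Seen from $w'$, the points $w_1^*$ and $u$ are at distance $2$, with $\phi=0$ at $w_1^*$ and $\phi\geq1$ at $u$. So $uu'$ is of kind (II) with centre $w_1^*$. It follows that $\phi(u,w')=2$, that is $w'\in L_0(f)$. By \eqref{eq:face}, it also follows that $w'$ has no other $0$-neighbour in $W$.

Thus $W$ consists of $w$ and its $\bar b$ $0$-neighbours in $L_1(f)$. Each of these $\bar b+1$ points has $\mu$ $0$-neighbours in $L_0(f)$, and these are all distinct. Therefore $(\bar b+1)\mu\le k=\mu+\bar b$, and $\mu=1$.
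\end{proof}

\begin{prop}\label{prop:two}
If $\rho=1$, then $(Z_2)$ holds.
\end{prop}
\begin{proof}
Put $c=C_0(2,0)$ and $\bar c=C_1(0,2)$. Let $x_{ij}$ and $y_{ij}$ be the numbers of $0$-neighbours and of $1$-neighbours in $Y_j$ of a vertex of $Y_i$. Suppose that a vertex of $Y_0$ is the centre of $\ell>0$ lines of kind (II). Counting on these lines and on the $c$ descending lines gives
\[
x_{00}=c\lambda,\quad x_{01}=cb+\ell k,\quad x_{02}=0,\qquad y_{00}=cb,\quad y_{01}=c\bar\mu,\quad y_{02}=\ell\bar k .
\]
By \eqref{eq:Bstd} and Proposition \ref{prop:lines}, $|Y_1|=c\kappa|Y_0|$ and $|Y_2|=(\kappa/\bar c)|Y_1|$. Also $|Y_i|x_{ij}=|Y_j|x_{ji}$, and likewise for $y_{ij}$.

The walks of length two from a given vertex to a given class are equally numerous for the two orders of the colours. This gives
\begin{align}
cb+x_{01}&=c\,y_{00} &&\text{(from $Y_0$ to $\Gamma_0(u)$)},\label{eq:c1}\\
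x_{21}&=\bar c\mu+c\,y_{20} &&\text{(from $Y_2$ to $\Gamma_0(u)$)},\label{eq:c2}\\
\bar c\,x_{22}&=\bar c\,\bar b+y_{21} &&\text{(from $Y_2$ to $\Gamma_1(u)$)},\label{eq:c3}\\
x_{00}y_{02}+x_{01}y_{12}&=y_{01}x_{12}+y_{02}x_{22} &&\text{(from $Y_0$ to $Y_2$)}.\label{eq:c4}
\end{align}
Equation \eqref{eq:c1} yields $\ell k=c(c-2)b$. Hence $c\ge3$ and, using \eqref{eq:srg},
\[
x_{01}=c(c-1)b,\qquad y_{02}=\kappa c(c-2)b,\qquad y_{20}=\bar c(c-2)\mu .
\]
Equations \eqref{eq:c2} and \eqref{eq:c3} then give
\[
x_{21}=\bar c\mu(c-1)^2,\qquad x_{12}=b(c-1)^2,\qquad y_{12}=\kappa(x_{22}-\bar b).
\]
Substituting in \eqref{eq:c4} and dividing by $\kappa cb$, we obtain
\[
x_{22}=\bar b\,c(c-1)-\lambda\,c(c-2).
\]

Next, $B_1(2,0)=\bar k(m-c-\ell)$, so $B_0(1,1)=k(m-c-\ell)$ by \eqref{eq:B}. Let $g$ be the number of irregular lines with a far point through a vertex of $Y_1$. By Lemma \ref{lem:mu}, these far points are $1$-neighbours of that vertex. Hence $B_1(1,1)=\bar k(m-c-\ell)+g$, and \eqref{eq:B} gives $B_0(0,2)=k(m-c-\ell)+g/\kappa$. The identity $x_{21}+x_{22}+B_0(0,2)=mk$, together with $\lambda+b=k-1$ and $k-\bar b=\mu$, now becomes
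\begin{equation}
\bar c\,\mu(c-1)^2+g/\kappa=\mu\,c(c-1)-c(c-2).
\end{equation}
If $g=0$, then $c-1$ divides $c(c-2)=(c-1)^2-1$. If $g>0$, then $\mu=1$ by Lemma \ref{lem:mu}, and $(c-1)^2\le c$. Both are impossible for $c\ge3$.
\end{proof}

Propositions \ref{prop:red}, \ref{prop:large} and \ref{prop:two} give the following by induction on $t$.

\begin{coro}\label{cor:P}
Suppose that $\rho=1$, or that \eqref{eq:crit} holds for all $(t,0)\in\cD$ with $2\le t\le2\rho$. Then $(P_t)$ holds for all $t\le n$.
\end{coro}

\section{Identification of the scheme}\label{sec:class}

\subsection{Covering by a generalized Hamming scheme}\label{sec:cover}

Fix a vertex $o$, and let $L_1,\dots,L_m$ be the lines through $o$. Let $H$ be the coloured graph of $H(L_1,\dots,L_m)$, each line being regarded as the strongly regular graph formed by its $0$-edges.

\begin{prop}\label{prop:cover}
If $n\geq3$ and $(P_3)$ holds, there is a colour-preserving covering $\pi:H\to\Gamma$.
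\end{prop}
\begin{proof}
Two vertices at distance $2$ have exactly two common neighbours. Let $zz'$ be an edge, and let $L$ be another line through $z$. For $w\in L\setminus\{z\}$, let $\tau_{zz'}(w)$ be the common neighbour of $z'$ and $w$ other than $z$. Put also $\tau_{zz'}(z)=z'$. For one such $w$, the line through $z'$ and $\tau_{zz'}(w)$ faces $L$ at $(z',z)$, with $t=2$ and $|W|\ge2$. No line at distance $2$ is irregular, so $W=L$ by Lemma \ref{lem:face}. Thus $\tau_{zz'}$ maps $L$ onto a line through $z'$ and preserves colours. Its inverse is $\tau_{z'z}$.

A \emph{frame} over a word $h\in H$ consists of a vertex $z$ and colour-preserving bijections $\psi_i$ from the $L_i$ onto the $m$ lines through $z$, with $\psi_i(h_i)=z$. If $h'$ differs from $h$ only in the coordinate $i$, we transport the frame to $h'$ by setting
\[
z'=\psi_i(h'_i),\qquad \psi_i'=\psi_i,\qquad \psi'_j=\tau_{zz'}\psi_j\quad(j\ne i).
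\]
We check that transport does not depend on the walk in $H$. It suffices to show that two steps in the same coordinate can be merged, and that steps in different coordinates commute.

Let $z,z',z''$ be distinct collinear points, and let $w$ be a neighbour of $z$ outside their line. The vertices $\tau_{zz'}(w)=\tau_{zw}(z')$ and $\tau_{zz''}(w)=\tau_{zw}(z'')$ are adjacent. Hence $\tau_{z'z''}\tau_{zz'}(w)=\tau_{zz''}(w)$, which is the first property.

Now let $z'$ and $z''$ be neighbours of $z$ on different lines, and put $f=\tau_{zz'}(z'')=\tau_{zz''}(z')$. On the line $zz'$, the maps $\tau_{zz''}$ and $\tau_{z'f}$ agree, since both send a point to its unique neighbour on the line $z''f$. The same holds on the line $zz''$. Let $w\neq z$ lie on a third line through $z$. Seen from $f$, this line has gate $z$, so $d(f,w)=3$. The vertices $\tau_{z'f}\tau_{zz'}(w)$ and $\tau_{z''f}\tau_{zz''}(w)$ are neighbours of $f$ toward $w$, and both differ from $z'$ and $z''$. There are only three neighbours toward $w$, so they coincide. This is the second property.

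Start from the identity frame over $(o,\dots,o)$, and let $\pi(h)$ be the vertex of the frame transported to $h$. Then $\pi$ maps the neighbours of $h$ bijectively onto those of $\pi(h)$ and preserves colours. It is onto because $\Gamma$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Exchanging the indices if necessary, we may assume that $\beta<2/3$, so $\rho=1$. Corollary \ref{cor:P} gives $(P_{N-1})$, and $m\ge N$ by \eqref{eq:Bstd}. A vertex in a class $(i,j)$ of level at most $N-1$ is the gate of $m-i-j$ lines. It is joined to the gate by a $0$-edge on $i$ further lines, and by a $1$-edge on the remaining $j$ lines. Counting its neighbours on these lines by means of \eqref{eq:nearfar} gives the coefficients in \eqref{eq:rec}. For $N\ge4$, apply Proposition \ref{prop:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii) and (iii)]
The conditions are necessary by \eqref{eq:rec}. Conversely, after exchanging the indices if necessary in (ii), Corollary \ref{cor:P} gives $(P_t)$ for all $t$. By \eqref{eq:Bstd}, there are $\binom mt(v-1)^t$ vertices at distance $t$ from $o$. Hence $|X|=v^m$, and the covering $\pi$ is an isomorphism of coloured graphs. By Lemma \ref{lem:geo}, it preserves all the classes.
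\end{proof}

\subsection{Primitive schemes}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
In a scheme of Hamming type, the graphs $A_{10}$ and $A_{01}$ are connected. For any $(i,j)\neq(0,0)$, the matrix $A_{ij}^2$ involves one of them, because $k,\bar k\ge2$. So the scheme is primitive.

Conversely, let $\cZ$ be primitive. By part (ii), it suffices to show that $\mu\bar\mu\ne0$. Lemma \ref{lem:geo}(ii) and its symmetric form show that an edge inside a level changes $\phi$ by at most $1$. Let $\cS_\epsilon$ be the set of classes $(i,j)$ that are joined to the class $(i-1,j+1)$ by an $\epsilon$-edge. Comparing the walks of length two with the two orders of the colours, we obtain for $i\geq1$:
\begin{itemize}
\item[(a)] $(i,j+1)\in\cS_0$ if and only if $(i,j)\in\cS_0$ and $(i-1,j+2)\in\cD$;
\item[(b)] $(i+1,j)\in\cS_1$ if and only if $(i,j)\in\cS_1$ and $(i+1,j)\in\cD$;
\item[(c)] if $(i+1,j)\in\cS_0$ and $(i,j+1)\in\cS_1$, then $(i,j+1)\in\cS_0$.
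\end{itemize}
Let $I,J\geq2$ be maximal with $(I,0),(0,J)\in\cD$. Since $A_{10}$ is connected, $\cS_0$ contains some $(i,J-1)$. Let $i_0$ be the least first index occurring in $\cS_0$. By (a), $(i_0,j)\in\cS_0$ for all $j<J$. Similarly, if $j_0$ is the least second index occurring in $\cS_1$, then $(i,j_0)\in\cS_1$ for $1\le i\le I$. We must show that $i_0=1$ and $j_0=0$. By symmetry, it suffices to treat $i_0$.

Suppose that $i_0\ge2$. By (c), $(i_0-1,j)\notin\cS_1$ for all $j\ge1$. Hence $j_0=0$, that is $\bar\mu>0$. By (b), we also get $(1,1)\notin\cS_1$, so no $1$-edge joins the classes $(1,1)$ and $(0,2)$.

Take a $0$-edge $ws$, and let $S$ be the set of the $\bar\mu$ common $1$-neighbours of $w$ and $s$. We claim that if $u\in S$, $f\in\Gamma_1(w)$ and $d(u,f)=2$, then $f\in S$. Indeed, seen from $f$, the vertex $u$ is in the class $(0,2)$, so its $1$-neighbour $s$ is not in the class $(1,1)$. Thus $s$ is adjacent to $f$, and $\chi(sf)=1$ by Lemma \ref{lem:geo}.

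Since $(1,1)\in\cD$, there is $f\in\Gamma_1(w)$ with $d(s,f)=2$. By the claim, $f$ is adjacent to every vertex of $S$, and these edges have colour $0$. Since $(0,2)\in\cD$, for $u\in S$ there is $u'\in\Gamma_1(w)$ with $d(u,u')=2$. By the claim, $u'\in S$. The paths $uwu'$ and $ufu'$ now contradict Lemma \ref{lem:geo}.
\end{proof}

\subsection{Examples}

The following examples show the role of the hypotheses.

\begin{exam}\rm
The assumption $\alpha<1$ is sharp. Consider the scheme on the isotropic $2$-subspaces of a symplectic space of dimension at least $8$. Its intersection matrices, given in \cite[Section 3.5]{BCPVZ}, show that it is $\preceq_{(1,1/2)}$-compatible on $\cT_2$ and that $\mu\bar\mu\ne0$. They also give $p_{01,01}^{11}\neq0$, which is incompatible with \eqref{eq:rec}. So Theorem \ref{thm:A}(ii) holds for $\beta=1/2$ and every $\alpha<1$, and fails for $\alpha=1$.
\end{exam}

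\begin{exam}\rm
The direct product of any two $P$-polynomial schemes is $\preceq_{(0,0)}$-compatible, so some non-degeneracy condition is needed. The assumption $\cT_2\subseteq\cD$ is needed as well. Label the distance matrices of the $13$-gon by $A_{ij}=A_{2i+j}$ with $j\in\{0,1\}$. The resulting scheme is primitive and $\preceq_{(1/2,1/2)}$-compatible, and it is not of Hamming type.
\end{exam}

\section{Outlook}\label{sec:out}

We have not been able to remove the conditions \eqref{eq:crit} when $\alpha$ and $\beta$ both lie in $[2/3,1)$. By Section \ref{sec:num}, a scheme with $\mu\bar\mu\neq0$ that is not of Hamming type would contain an irregular line at a distance between $2$ and $2\rho$ from some vertex. We know of no such scheme.

Theorem \ref{thm:B} does not describe the last level, which the definition of \cite{BCPVZ} leaves free. For $\cD=\cT_N$, it remains to decide whether the covering can be non-trivial. This question is close to the existence problem for perfect codes over arbitrary alphabets.

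Finally, the imprimitive schemes and the types with $\alpha=1$ are not classified here. The non-binary Johnson schemes and the schemes based on attenuated or isotropic spaces all have $\alpha=1$, so a classification in that case must allow for further families.

\end{document}
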